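\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}{Condition}
\renewcommand\thecondition{C\arabic{condition}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\Var{\mathrm{Var}}

\title{\bf A Short Coupling Proof of the Consistency\\ of the Distributed Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Chen and Peng that resampling within data blocks consistently estimates the distribution and the asymptotic variance of a non-degenerate distributed symmetric statistic. The resamples are generated so that the bootstrap statistic is close to a sum of i.i.d.\ variables that is independent of the data. Both conclusions then follow from a mean square estimate and the classical central limit theorem. Esseen's inequality, conditional moment bounds and block-wise laws of large numbers are not needed. The proof uses second moments only and allows a wider range for the number of blocks.
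\end{abstract}

\noindent{\it Keywords:} Distributed bootstrap, distributed statistics, quantile coupling, symmetric statistics

\section{Introduction}

When a large sample is held at several sites, a statistic is commonly evaluated at each site and the results are averaged. Inference then calls for the distribution of this average, which should also be estimated without pooling the data. \citet{LinXi2010} proved the asymptotic normality of the average for U-statistics. \citet{CP2018}, hereafter CP, treated the symmetric statistics of \citet{LaiWang1993} and introduced the distributed bootstrap, in which each site resamples its own observations. Its consistency is their Theorem 6.1, which rests on the normal approximation behind their Theorem 5.3. Our numbering and comparisons refer to that preprint. The accuracy of such approximations is studied in the journal version \citep{CP2021} and, for the normal approximation of distributed U-statistics, in \citet{Cai2026}.

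There are two classical routes to a result of this kind. The first applies a normal approximation conditionally on the data, and is the one taken by CP. They bound a conditional moment of order $2+\delta$ in every block through the strong law of large numbers, apply Esseen's inequality to the original and to the resampled sums, and establish the consistency of the variance by a further calculation. Replacing Esseen's inequality by the Lindeberg--Feller theorem would still leave a theorem on triangular arrays, a conditional hypothesis to verify, and the calculation for the variance.

The second route couples the resample with a fresh sample. It is due to \citet{BF1981}, who worked with the Mallows distance. The closest earlier work is \citet{BF1984}, where both Lindeberg conditions and a bound on that distance are used for linear combinations of stratum means.

In this paper, we prove the theorem of CP by the second route. The coupling is not new. What makes the proof short is that the costs of coupling the blocks enter only through their weighted average, and the \emph{unconditional} mean of that average is controlled by one numerical sequence, however many blocks there are. So no limit has to be taken inside the individual blocks. The convergence of the sequence is known \citep{BL2019}, and we prove it in a few lines. The same coupling gives the consistency of the variance by the triangle inequality, and the only normal approximation used is the central limit theorem for a fixed i.i.d.\ sequence.

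Sections 2 and 3 set up the statistics. Section 4 gives their limiting distribution, and Section 5 states the bootstrap theorem and compares its conditions with those of CP. The complete proofs are in Section A of the appended supplementary material. Section B there examines the conditions and is not used in Section A.

\section{Symmetric statistics}

Let $X_1,X_2,\ldots$ be i.i.d.\ random vectors with distribution $F$, and let $\theta=\theta(F)$. We study a permutation invariant statistic $T_n=T(X_1,\ldots,X_n)$ with the expansion
\begin{equation}\label{eq:T}
T_n=\theta+n^{-1}\sum_{i=1}^n\alpha(X_i)+n^{-2}\sum_{1\le i<j\le n}\beta(X_i,X_j)+R_n .
\end{equation}
The measurable functions $\alpha$ and $\beta$ may depend on $F$. The first condition describes the non-degenerate case.

\begin{condition}\label{C1}
$\E\alpha(X_1)=0$ and $\sigma^2=\E\alpha^2(X_1)\in(0,\infty)$. The function $\beta$ is symmetric, $\E\{\beta(X_1,X_2)\mid X_1\}=0$ and $\sigma_\beta^2=\E\beta^2(X_1,X_2)<\infty$.
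\end{condition}

\section{Distributed statistics}

Split $X_1,\ldots,X_N$, without regard to their values, into $K=K(N)$ blocks $\{X_{k,1},\ldots,X_{k,n_k}\}$. Put $w_k=n_k/N$ and $m=\min_k n_k$. Let $T^{(k)}$ and $R^{(k)}$ be the statistic and its remainder on block $k$. The distributed statistic is $T_{N,K}=\sum_k w_kT^{(k)}$. With $R_{N,K}=\sum_kw_kR^{(k)}$, expansion \eqref{eq:T} gives
\begin{equation}\label{eq:exp}
N^{1/2}(T_{N,K}-\theta)=S+Q+N^{1/2}R_{N,K},
\end{equation}
where
\[
S=N^{-1/2}\sum_{k,i}\alpha(X_{k,i})\quad\text{and}\quad
Q=N^{-1/2}\sum_k n_k^{-1}\sum_{i<j}\beta(X_{k,i},X_{k,j}).
\]

\begin{condition}\label{C2}
As $N\to\infty$, $m\to\infty$ and $R_{N,K}=o_p(N^{-1/2})$.
\end{condition}

Condition \ref{C2} permits bounded or diverging $K$, and gives $K/N\le 1/m\to0$. The next proposition derives it from assumptions of the form used by CP.

\begin{proposition}\label{pro:R}
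Suppose that the ratios $n_k/n_l$ are uniformly bounded, $\E R_n=O(n^{-\tau_1})$ for some $\tau_1\ge1$, $\Var(R_n)=o(n^{-1})$ and $K=o(N^{1-1/(2\tau_1)})$. Then Condition \ref{C2} holds.
\end{proposition}

\section{Asymptotic distribution of $T_{N,K}$}

Write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{theo:clt}
Under Conditions \ref{C1} and \ref{C2}, as $N\to\infty$,
\[
\sup_{x}\big|\P\{N^{1/2}\sigma^{-1}(T_{N,K}-\theta)\le x\}-\Phi(x)\big|\to0 .
\]
\end{theorem}

Proposition \ref{pro:R} and Theorem \ref{theo:clt} also apply with $K=1$, that is, to $T_N$. Together they therefore contain Theorems 5.1, 5.2(i) and 5.3 of CP. The last of these assumes more than is needed here, namely $\E|\alpha(X_1)|^{2+\delta}<\infty$ for some $\delta>0$, $\Var(R_n)=o(n^{-\tau_2})$ for some $\tau_2>1$, and $K=O(N^{\tau'})$ for some $\tau'<1-1/(2\tau_1)$.

\section{Distributed bootstrap}

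Let $F_k$ be the empirical distribution of block $k$. Given the data, draw $X^*_{k,1},\ldots,X^*_{k,n_k}$ from $F_k$, all $N$ draws being independent. Let $T^*_{N,K}$ be the distributed statistic of these resamples and $\hat\theta_{N,K}=\sum_kw_k\theta(F_k)$. The symbols $\P^*$ and $\E^*$ are conditional on the data, whereas $\P$, $\E$ and $o_p$ refer to data and resamples jointly. As in CP, we assume an expansion
\begin{equation}\label{eq:expstar}
N^{1/2}(T^*_{N,K}-\hat\theta_{N,K})=S^*+Q^*+N^{1/2}R^*_{N,K},
\end{equation}
where
\[
S^*=N^{-1/2}\sum_{k,i}\hat\alpha_k(X^*_{k,i})\quad\text{and}\quad
Q^*=N^{-1/2}\sum_k n_k^{-1}\sum_{i<j}\hat\beta_k(X^*_{k,i},X^*_{k,j}),
\]
and the functions $\hat\alpha_k$ and $\hat\beta_k$ are determined by $F_k$. The variance estimator is $\hat\sigma^2=\sum_kw_k\int\hat\alpha_k^2\,dF_k$. Two further conditions are imposed.

\begin{condition}\label{C3}
For each $k$, $\int\hat\alpha_k\,dF_k=0$, $\hat\beta_k$ is symmetric, and $\int\hat\beta_k(x,y)\,dF_k(x)=0$ for $y$ in the support of $F$. Moreover, $\E\beta^2(X_1,X_1)<\infty$ and $R^*_{N,K}=o_p(N^{-1/2})$.
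\end{condition}

\begin{condition}\label{C4}
Both of the following are $o_p(1)$:
\[
\Delta_\alpha^2=\sum_kw_k\int(\hat\alpha_k-\alpha)^2\,dF_k,\qquad
\Delta_\beta^2=N^{-1}\sum_k\iint(\hat\beta_k-\beta)^2\,dF_k\,dF_k .
\]
\end{condition}

\begin{theorem}\label{theo:boot}
Under Conditions \ref{C1}--\ref{C4}, as $N\to\infty$, $\hat\sigma^2-\sigma^2=o_p(1)$ and
\[
\sup_x\Big|\P^*\big\{N^{1/2}\hat\sigma^{-1}(T^*_{N,K}-\hat\theta_{N,K})\le x\big\}
-\P\big\{N^{1/2}\sigma^{-1}(T_{N,K}-\theta)\le x\big\}\Big|=o_p(1),
\]
where $\hat\sigma^{-1}$ is defined arbitrarily if $\hat\sigma=0$.
\end{theorem}

These are the two conclusions of Theorem 6.1 of CP. That theorem assumes the hypotheses of their Theorem 5.3, which give Conditions \ref{C1} and \ref{C2} by Proposition \ref{pro:R}. It assumes Condition \ref{C3} with the bound $\P^*\{|R^*_{N,K}|\ge N^{-1/2}(\ln N)^{-1}\}=o_p(1)$, which implies ours on taking expectations. Finally, it assumes that
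\[
\eta_k=\sup_x|\hat\alpha_k(x)-\alpha(x)|+\sup_{x,y}|\hat\beta_k(x,y)-\beta(x,y)|
\]
is $o_p(1)$ for $k=1,\ldots,K$, the suprema being over the support of $F$. We take this to mean $\max_k\eta_k=o_p(1)$. Since $\Delta_\alpha$ and $\Delta_\beta$ are at most $\max_k\eta_k$, Condition \ref{C4} follows, and so Theorem \ref{theo:boot} contains their theorem.

When $K$ diverges, the assumption on $\eta_k$ could also be read one block at a time:
\begin{equation}\label{eq:weak}
\max_k\P(\eta_k>\varepsilon)\to0\quad\text{for every }\varepsilon>0 .
\end{equation}
The proof in CP uses more than this, as its last display takes $\Delta_\alpha^2$ to be $o_p(1)$. Section \ref{sec:weak} shows that both conclusions can fail under \eqref{eq:weak}. It also shows that every case in which they do hold under \eqref{eq:weak} is covered by Theorem \ref{theo:boot}, so our reading loses nothing.

\section{Conclusion}

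The consistency of the distributed bootstrap and of its variance estimator has been reduced to a quantile coupling and an orthogonality calculation. Higher moments and logarithmic factors play no part, and comparable block sizes serve only to verify Condition \ref{C2}. Because the kernels need to be consistent only in mean square, the result also reaches statistics such as the sample variance of normal data, for which $\eta_k$ is infinite (Section \ref{sec:U}). Degenerate statistics and the pseudo-distributed bootstrap are the subject of separate theorems in CP and have not been considered here.

\appendix
\section*{\centering Supplementary material}

\section{Proofs}

We need one lemma. For a distribution function $G$, let $G^{-1}(u)=\inf\{t:G(t)\ge u\}$, so that $G^{-1}(u)\le t$ if and only if $u\le G(t)$. The inequality used in the proof goes back to \citet{Ebralidze1971}; see \citet{BL2019}.

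\begin{lemma}\label{lem}
Let $G_n$ be the empirical distribution function of $n$ independent copies of $Y\sim G$, where $\E Y^2<\infty$. Let $U$ be uniform on $(0,1)$ and independent of $G_n$. Then
\[
d_n=\E\{G_n^{-1}(U)-G^{-1}(U)\}^2\to0 .
\]
\end{lemma}

\begin{proof}
The integral of $|t|$ over an interval of length $\ell$ is at least $\ell^2/4$. A point $t$ lies in the half-open interval between $G_n^{-1}(U)$ and $G^{-1}(U)$ exactly when $U$ lies between $G_n(t)$ and $G(t)$. Hence, by Fubini's theorem,
\[
d_n\le4\int_{-\infty}^{\infty}|t|\,\E|G_n(t)-G(t)|\,dt .
\]
As $G_n(t)$ is a mean of independent indicators, $\E|G_n(t)-G(t)|$ is at most $n^{-1/2}$, and also at most $2G(t)\{1-G(t)\}\le2\P(|Y|\ge|t|)$. Since $\int|t|\,\P(|Y|\ge|t|)\,dt=\E Y^2$, dominated convergence gives $d_n\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:R}}

\begin{proof}
We have $m\ge cN/K$ for some $c>0$, so $mN^{-1/(2\tau_1)}\to\infty$. The $R^{(k)}$ are independent, and $R^{(k)}$ is distributed as $R_{n_k}$. Thus $N^{1/2}\E R_{N,K}=O(N^{1/2}m^{-\tau_1})\to0$ and
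\[
N\Var(R_{N,K})=\sum_kw_k\,n_k\Var(R_{n_k})\le\sup_{n\ge m}n\Var(R_n)\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo:clt}}

\begin{proof}
Two different terms of $Q$ are orthogonal: some observation occurs in only one of them, and integrating it out gives zero. Hence
\begin{equation}\label{eq:Q}
\E Q^2=N^{-1}\sum_kn_k^{-2}\binom{n_k}{2}\sigma_\beta^2\le\frac{K\sigma_\beta^2}{2N}\to0 .
\end{equation}
By \eqref{eq:exp}, $N^{1/2}\sigma^{-1}(T_{N,K}-\theta)=S/\sigma+o_p(1)$. This tends in distribution to $\mathcal N(0,1)$ by the central limit theorem. The distribution functions converge uniformly because $\Phi$ is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{theo:boot}}

\begin{proof}
\emph{The coupling.} Let $G$ be the distribution function of $\alpha(X_1)$. List block $k$ as $X_{k,(1)},\ldots,X_{k,(n_k)}$ in increasing order of $\alpha$, breaking ties by index. Take i.i.d.\ uniform variables $U_{k,i}$ on $(0,1)$, independent of the data, and set
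\[
X^*_{k,i}=X_{k,(\lceil n_kU_{k,i}\rceil)},\qquad Y_{k,i}=G^{-1}(U_{k,i}),\qquad S'=N^{-1/2}\sum_{k,i}Y_{k,i}.
\]
The $X^*_{k,i}$ have the conditional law prescribed by the distributed bootstrap. The sum $S'$ is independent of the data and has the law of $S$. Since $\alpha(X^*_{k,1})$ is the empirical quantile at level $U_{k,1}$ of the values of $\alpha$ on block $k$, Lemma \ref{lem} shows that
\[
A^2=\sum_kw_k\E^*\{\alpha(X^*_{k,1})-Y_{k,1}\}^2
\quad\text{has mean}\quad\sum_kw_kd_{n_k}\le\sup_{n\ge m}d_n\to0 .
\]

\emph{The linear term.} Given the data, the differences $\hat\alpha_k(X^*_{k,i})-Y_{k,i}$ are independent and centered. Therefore
\begin{equation}\label{eq:key}
\E^*(S^*-S')^2=\sum_kw_k\E^*\{\hat\alpha_k(X^*_{k,1})-Y_{k,1}\}^2\le2\Delta_\alpha^2+2A^2=o_p(1).
\end{equation}
The norms of $S^*$ and $S'$ in $L^2(\P^*)$ are $\hat\sigma$ and $\sigma$. So the triangle inequality gives $\hat\sigma-\sigma=o_p(1)$, which proves the first assertion.

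\emph{The quadratic term.} Let $B^2=N^{-1}\sum_k\iint\beta^2\,dF_k\,dF_k$. Its mean is at most $(K/N)\{\sigma_\beta^2+\E\beta^2(X_1,X_1)\}\to0$. By Condition \ref{C3}, the orthogonality used in \eqref{eq:Q} holds for $Q^*$ under $\P^*$, so
\begin{equation}\label{eq:Qstar}
\E^*Q^{*2}\le(2N)^{-1}\sum_k\iint\hat\beta_k^2\,dF_k\,dF_k\le\Delta_\beta^2+B^2=o_p(1).
\end{equation}

\emph{Conclusion.} By the conditional Chebyshev inequality, $S^*-S'$ and $Q^*$ are $o_p(1)$. Since $S'=O_p(1)$ and $\hat\sigma\to\sigma>0$ in probability, \eqref{eq:expstar} yields
\[
W^*:=N^{1/2}\hat\sigma^{-1}(T^*_{N,K}-\hat\theta_{N,K})=S'/\sigma+Z,\qquad Z=o_p(1).
\]
The conditional law of $S'$ is the law of $S$. Comparing $\{W^*\le x\}$ with $\{S'/\sigma\le x\pm\varepsilon\}$, we obtain for every $\varepsilon>0$
\[
\sup_x|\P^*(W^*\le x)-\Phi(x)|\le\sup_x|\P(S/\sigma\le x)-\Phi(x)|+\varepsilon+\P^*(|Z|>\varepsilon).
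\]
The expectation of the right side tends to $\varepsilon$, so the left side is $o_p(1)$. Theorem \ref{theo:clt} now gives the second assertion.
\end{proof}

\section{Technical details}

\subsection{U-statistics as an example}\label{sec:U}

Let $T_n$ be the U-statistic with a symmetric kernel $h$ of degree two, and suppose that $\E h^2(X_1,X_2)$ and $\E h^2(X_1,X_1)$ are finite. Here $\theta(F)=\iint h\,dF\,dF$,
\[
\alpha(x)=2\{\E h(x,X_1)-\theta\},\qquad\beta(x,y)=2h(x,y)-\alpha(x)-\alpha(y)-2\theta,
\]
and $\hat\alpha_k$, $\hat\beta_k$ are given by the same formulas under $F_k$. We check that Theorem \ref{theo:boot} applies whenever $\sigma>0$ and $m\to\infty$.

In each original or resampled block, the remainder is the quadratic term divided by $n_k-1$. So the bounds \eqref{eq:Q} and \eqref{eq:Qstar} also hold for $N^{1/2}R_{N,K}$ and $N^{1/2}R^*_{N,K}$, and only Condition \ref{C4} needs attention. With $r_k(x)=\int\beta(x,y)\,dF_k(y)$,
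\[
\hat\alpha_k-\alpha=-\int\alpha\,dF_k+\Big(r_k-\int r_k\,dF_k\Big).
\]
The terms of $r_k(X_{k,1})$ are orthogonal, and hence
\[
\E\int(\hat\alpha_k-\alpha)^2\,dF_k\le\frac{\sigma^2}{n_k}+\E r_k^2(X_{k,1})\le\frac{\sigma^2+\sigma_\beta^2+\E\beta^2(X_1,X_1)}{n_k}.
\]
Thus $\E\Delta_\alpha^2=O(K/N)$. Also, $\hat\beta_k$ is the orthogonal projection of $\beta$ in $L^2(F_k\times F_k)$ onto the kernels with zero marginal means, so $\Delta_\beta\le B=o_p(1)$.

For $h(x,y)=(x-y)^2/2$ and normal data, $\hat\alpha_k-\alpha$ is almost surely a non-constant affine function. Then $\eta_k=\infty$, although Condition \ref{C4} holds.

\subsection{Consistency of the kernels one block at a time}\label{sec:weak}

We first show by an artificial example that \eqref{eq:weak} does not suffice. Let $F$ be uniform on $[0,1]$ and $g_n(x)=n^2\mathbf 1\{x\le n^{-3/2}\}$. Define
\[
T(x_1,\ldots,x_n)=n^{-1}\sum_ix_i+n^{-1}+\mathbf 1\{\text{two of the $x_i$ coincide}\}\,n^{-1}\sum_ig_n(x_i).
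\]
Put $\theta(H)=\int\{x+g_n(x)\}\,dH$ if the support of $H$ has exactly $n$ points, and $\theta(H)=\int x\,dH$ if it is infinite. Then $\alpha(x)=x-1/2$, $\beta=0$ and $R_n=1/n$ almost surely. Take $K$ blocks of size $n=K^2$, so that $N=n^{3/2}$ and $K=N^{1/3}$. Let $\hat\beta_k=0$ and
\[
\hat\alpha_k(x)=x+g_n(x)\mathbf 1\{x\text{ belongs to block }k\}-\theta(F_k).
\]
All resampled blocks contain a tie, except with conditional probability at most $Kn!/n^n\to0$, and then $R^*_{N,K}=N^{-2/3}$. With probability tending to one, a given block misses $[0,n^{-3/2}]$, in which case $\eta_k$ is the distance of its mean from $1/2$. So the hypotheses of Theorem 6.1 of CP hold under the reading \eqref{eq:weak}, with $\tau_1=1$ and $\tau'=1/3$.

However, with probability tending to $e^{-1}$, exactly one of the $N$ observations falls in $[0,n^{-3/2}]$. On this event, $N\hat\sigma^2=n^4\{1+o(1)\}$ and $N^{1/2}S^*=n^2(M-1)+O(n^{3/2})$, where $M\sim\text{Binomial}(n,1/n)$ counts the draws of that observation. Thus $\hat\sigma\to\infty$, and the conditional law of $W^*$ tends to a centered Poisson law. Both conclusions fail.

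In the other direction, we have the following converse.

\begin{proposition}
Assume Conditions \ref{C1}--\ref{C3} and \eqref{eq:weak}. If the two conclusions of Theorem \ref{theo:boot} hold, then $\Delta_\alpha=o_p(1)$ and $Q^*=o_p(1)$. Consequently Conditions \ref{C1}--\ref{C4} hold once $\hat\beta_k$ is replaced by $0$ and $N^{-1/2}Q^*$ is added to $R^*_{N,K}$, which changes neither $T^*_{N,K}$ nor $\hat\sigma$.
\end{proposition}

\begin{proof}
Choose $\varepsilon_N\to0$ with $\max_k\P(\eta_k>\varepsilon_N)\to0$. Call block $k$ good if $\eta_k\le\varepsilon_N$, and bad otherwise. This depends only on the data. Let the subscripts $g$ and $b$ restrict a sum to the good and the bad blocks.

The bounds \eqref{eq:key} and \eqref{eq:Qstar}, summed over the good blocks, show that $\E^*(S^*_g-S'_g)^2$ and $\E^*Q_g^{*2}$ are $o_p(1)$. The mean of $\E^*(S'_b)^2=\sigma^2\sum_{k\text{ bad}}w_k$ tends to zero. Hence $\E^*(S^*_g-S')^2=o_p(1)$, and $\E^*S_g^{*2}=\sigma^2+o_p(1)$. The assumed consistency of $\hat\sigma^2$ gives $\E^*S_b^{*2}=\hat\sigma^2-\E^*S_g^{*2}=o_p(1)$. By the first equality in \eqref{eq:key},
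\[
\Delta_\alpha^2\le2\E^*(S^*-S')^2+2A^2=o_p(1).
\]

Next, \eqref{eq:expstar} equals $S^*_g+Q^*_b+o_p(1)$, and it tends in distribution to $\mathcal N(0,\sigma^2)$ by the assumed conclusions and Theorem \ref{theo:clt}. Given the data, $S^*_g$ and $Q^*_b$ are independent, and $\E^*e^{itS^*_g}=\E e^{itS'}+o_p(1)$. Therefore, for each real $t$,
\[
e^{-\sigma^2t^2/2}+o(1)=\E e^{it(S^*_g+Q^*_b)}=e^{-\sigma^2t^2/2}\,\E e^{itQ^*_b}+o(1).
\]
So $\E e^{itQ_b^*}\to1$, whence $Q^*_b=o_p(1)$ and $Q^*=o_p(1)$. Finally, with $\hat\beta_k=0$ we have $\Delta_\beta=B=o_p(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bickel and Freedman(1981)]{BF1981}
Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. \textit{Ann. Statist.} 9, 1196--1217.

\bibitem[Bickel and Freedman(1984)]{BF1984}
Bickel, P. J. and Freedman, D. A. (1984). Asymptotic normality and the bootstrap in stratified sampling. \textit{Ann. Statist.} 12, 470--482.

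\bibitem[Bobkov and Ledoux(2019)]{BL2019}
Bobkov, S. and Ledoux, M. (2019). One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \textit{Mem. Amer. Math. Soc.} 261, no. 1259.

\bibitem[Cai, Shao and Zhang(2026)]{Cai2026}
Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry--Esseen bounds under local dependence. \textit{arXiv preprint arXiv:2602.02217}.

\bibitem[Chen and Peng(2018)]{CP2018}
Chen, S. X. and Peng, L. (2018). Distributed statistical inference for massive data. \textit{arXiv preprint arXiv:1805.11214}.

\bibitem[Chen and Peng(2021)]{CP2021}
Chen, S. X. and Peng, L. (2021). Distributed statistical inference for massive data. \textit{Ann. Statist.} 49, 2851--2869.

\bibitem[Ebralidze(1971)]{Ebralidze1971}
Ebralidze, Sh. S. (1971). Inequalities for the probabilities of large deviations in terms of pseudomoments. \textit{Teor. Veroyatnost. i Primenen.} 16, 760--765.

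\bibitem[Lai and Wang(1993)]{LaiWang1993}
Lai, T. L. and Wang, J. Q. (1993). Edgeworth expansions for symmetric statistics with applications to bootstrap methods. \textit{Statistica Sinica} 3, 517--542.

\bibitem[Lin and Xi(2010)]{LinXi2010}
Lin, N. and Xi, R. (2010). Fast surrogates of U-statistics. \textit{Computational Statistics and Data Analysis} 54, 16--24.

\end{thebibliography}

\end{document}
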